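\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Approximating the Smallest $k$-Enclosing Geodesic Disc\\ by Radial Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in a simple polygon with $m$ vertices, $r$ of
them reflex. Bose, D'Angelo, and Durocher proved that the smallest geodesic
disc containing $k$ points of $S$ can be $2$-approximated in
$O(n\log^2 n\log r+m)$ expected time, or with high probability in
$O((n^2/k)\log n\log r+m)$ worst-case time. We give a simpler proof. After
sorting $S$ radially about one vertex, we obtain candidate centres from the
triangle inequality alone and compare them using only distance queries. The
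argument needs no recursion on the polygon, no planar algorithm as a base case,
no projections, and no funnels. The space used is $O(n+m)$ in the worst case.
\end{abstract}

\section{Introduction}

The \emph{smallest $k$-enclosing disc} problem asks how small a disc can be if
it must cover $k$ out of $n$ given points. In the Euclidean plane, Har-Peled and
Mazumdar~\cite{HM} use grids to get within a factor of two of the optimal radius
in linear expected time. Bose, D'Angelo, and Durocher~\cite{BDD} posed the
problem inside a simple polygon, where the packing arguments behind such grids
fail.

Polygons are closed regions throughout. For points $a,b$ of a simple polygon
$P$, we write $\Pi(a,b)$ for the shortest path joining them in $P$ and
$d_g(a,b)$ for its length. The \emph{geodesic disc} with centre $c\in P$ and
radius $\rho$ is $D(c,\rho)=\{x\in P: d_g(c,x)\le\rho\}$.

\begin{description}
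\item[Smallest $k$-Enclosing Geodesic (SKEG) Disc Problem]~\\
The input is a simple polygon $P$ with $m$ vertices, of which $r$ are reflex, a
set $S\subset P$ of $n$ points, and an integer $k\le n$. The goal is a geodesic
disc $D^*=D(c^*,\rho^*)$ that covers at least $k$ points of $S$ and has the
least possible radius.
\end{description}

A \emph{$2$-SKEG disc} is a geodesic disc of radius at most $2\rho^*$ that
covers at least $k$ points of $S$. We do not need general position. When the
general position assumptions of~\cite{BDD} hold, the disc can be made to cover
exactly $k$ points (Appendix~\ref{app:ties}). We work in the real RAM, read
$\log r$ as $\log(r+2)$, and assume $k\ge2$, since $k=1$ is trivial. We prove
the following.

\begin{theorem}\label{thm:main}
For every $k$, a $2$-SKEG disc can be computed using $O(n+m)$ worst-case space
\begin{enumerate}
\item[(a)] with certainty, in $O(n\log^2 n\log r+m)$ expected time;
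\item[(b)] with probability at least $1-1/n$, in $O((n^2/k)\log n\log r+m)$
worst-case time.
\end{enumerate}
\end{theorem}

Choosing (a) for $k\in O(n/\log n)$ and (b) for $k\in\omega(n/\log n)$ gives the
main theorem of~\cite{BDD}, in which the space for (a) is bounded only in
expectation.

\subsection{Related Work}

The proof in~\cite{BDD} is the only earlier one we know of. Part~(b) is a short
sampling argument, which we repeat unchanged. Nearly all of the work lies in
part~(a). There, Bose et~al.\ split the polygon recursively along diagonals and
run the algorithm of~\cite{HM} in each triangle. They project the points onto
each diagonal, and use a theorem on angles in geodesic triangles to show that
some projection is a good centre. They then discard projections in random
rounds, by counting the discs that cover each one. Both the projections and the
intersections of discs with the diagonal are found by searching funnels for
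pieces of hyperbolic distance functions.

We keep their plan of placing one candidate centre per point on a separator and
testing candidates by counting intervals. Three changes remove most of the
machinery.
\begin{itemize}
\item We halve a sorted list of the points rather than the polygon. No base case
is left to solve, so the planar algorithm disappears along with the recursion on
subpolygons.
\item All of our separators start at one vertex $s$, and the candidate for a
point $u$ is the point of the separator that is as far from $s$ as $u$ is. This
replaces the projections and the angle argument.
\item We never intersect a disc with a separator. Binary search in the array of
candidates is enough, so the funnels and hyperbolas disappear. Visiting the
subproblems in random order pays for the binary search.
\end{itemize}
In exchange we use two standard queries: shooting a ray, and finding the point
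at a given distance along a shortest path.

Visiting subproblems in random order, and solving only those that pass a cheaper
test, is the observation underlying Chan's optimization technique~\cite{Chan}.
Shortest paths are well known as separators, both in planar
graphs~\cite{Thorup} and in geodesic spaces~\cite{ABS,BKS}. Distances from a
fixed vertex and extensions of shortest paths to the boundary also appear in the
recent Voronoi sweep of Brewer and Wang~\cite{BW}.

We use two classical facts about a simple polygon.
\begin{description}
\item[Uniqueness] $\Pi(a,b)$ is the only locally shortest path from $a$ to $b$,
and it turns only at vertices of $P$ (see~\cite{Mitchell}).
\item[Convexity] For a fixed $u\in P$, as $x$ moves along a shortest path,
$d_g(u,x)$ is a convex function of arc length~\cite[Lemma~1]{PSR}.
\end{description}

Section~\ref{sec:sampling} proves part~(b). Section~\ref{sec:radial} proves
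part~(a), using a counting routine given in Section~\ref{sec:mark}.
Section~\ref{sec:conclusion} notes that the sampling can be avoided when $k$ is
large.

\section{Random Sampling Algorithm}\label{sec:sampling}

Both algorithms begin with the following preprocessing.

\begin{description}
\item[Distance Queries] In $O(m)$ time and space, $P$ can be preprocessed so
that $d_g(a,b)$ is returned in $O(\log r)$ time for any $a,b\in P$
\cite[Corollary~1]{AHKPV}. (If $r=0$, distances are Euclidean.)
\end{description}

For $c\in P$ and $B\subseteq S$ with $|B|\ge k$, let $\rho_B(c)$ be the $k$th
smallest of the distances from $c$ to the points of $B$. Linear-time
selection~\cite{BFPRT} finds it in $O(|B|\log r)$ time. The disc
$D(c,\rho_B(c))$ covers at least $k$ points. Any two points of $D^*$ are within
$2\rho^*$ of each other, so
\begin{equation}\label{eq:two}
c\in D^* \ \text{ and }\ D^*\cap S\subseteq B
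\quad\Longrightarrow\quad \rho_B(c)\le 2\rho^*.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b), as in~\cite{BDD}]
Draw $\lceil (n/k)\ln n\rceil$ points $c\in S$ independently and uniformly, and
return the smallest of the discs $D(c,\rho_S(c))$. Each draw costs $O(n\log r)$
time and reuses $O(n)$ space. By~\eqref{eq:two}, the algorithm can fail only if
every draw misses $D^*$. This has probability at most
$(1-k/n)^{(n/k)\ln n}\le 1/n$.
\end{proof}

\section{Radial Sorting Algorithm}\label{sec:radial}

For part~(a) we construct $O(n\log n)$ candidate centres, one of which is
certain to lie in $D^*$. This takes two more preprocessing steps.

\begin{description}
\item[Path and Ray Queries] After $O(m)$ time and space, which includes
triangulating $P$~\cite{Chazelle}, each of the following can be found in
$O(\log m)$ time: the last edge of $\Pi(a,b)$~\cite{GH}; the point of $\Pi(a,b)$
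at a given distance from $a$~\cite[Lemma~2]{Wang};\footnote{That lemma gives a
binary search on $\Pi(a,b)$ that keeps track of the distance from $a$. It is
applied there to the midpoint, and works verbatim for any target distance.} and
the first point of $\partial P$ on a ray starting in $P$, together with its
edge~\cite{HS}.

\item[Radial Order] Fix a vertex $s$ of $P$. For each $u\in S$, continue the
last edge of $\Pi(s,u)$ straight past $u$ until it first meets $\partial P$, and
call that point the \emph{exit} of $u$. A point $u\in\partial P$ is its own
exit. Number the points $u_1,\dots,u_n$ so that their exits $e_1,\dots,e_n$ occur
in clockwise order along $\partial P$, starting at $s$. Ties are broken
arbitrarily. This takes $O(n\log m+n\log n)$ time.
\end{description}

Let $t_i=d_g(s,u_i)$, and let $\gamma_i$ be $\Pi(s,u_i)$ followed by the segment
$u_ie_i$. This path is locally shortest, so $\gamma_i=\Pi(s,e_i)$. For $t\ge0$,
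let $\gamma_i(t)$ be the point of $\gamma_i$ at distance $t$ from $s$, or $e_i$
if $\gamma_i$ is shorter than $t$.

\begin{lemma}\label{lem:separate}
If $i\le w\le j$, then every path in $P$ from $u_i$ to $u_j$ meets $\gamma_w$.
\end{lemma}

\begin{proof}
Suppose some such path avoids $\gamma_w$. In particular, $u_i\notin\gamma_w$. If
a point $z$ of the segment $u_ie_i$ were on $\gamma_w$, uniqueness would give
$u_i\in\Pi(s,z)\subseteq\gamma_w$. Hence $u_ie_i$ avoids $\gamma_w$, and
likewise so does $u_je_j$. Attaching these two segments gives a path from $e_i$
to $e_j$ that avoids $\gamma_w$. Then $e_i,e_j\notin\{s,e_w\}$, so
$s,e_i,e_w,e_j$ are four distinct points in this order around $\partial P$. By
the Jordan curve theorem, a path in $P$ from $e_i$ to $e_j$ must meet every path
in $P$ from $s$ to $e_w$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:candidate}
If $i\le w\le j$ and $u_i,u_j\in D^*$, then $D^*$ contains $\gamma_w(t_i)$ or
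$\gamma_w(t_j)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:separate}, the path $\Pi(u_i,c^*)\cup\Pi(c^*,u_j)$ meets
$\gamma_w$ at some point $z$. Say $z\in\Pi(c^*,u_i)$; the other case is
symmetric. We have $z=\gamma_w(d_g(s,z))$, and $\gamma_w(\cdot)$ moves with
speed at most one, so
\[
d_g(z,\gamma_w(t_i))\le |d_g(s,z)-d_g(s,u_i)|\le d_g(z,u_i).
\]
Therefore
$d_g(c^*,\gamma_w(t_i))\le d_g(c^*,z)+d_g(z,u_i)=d_g(c^*,u_i)\le\rho^*$.
\end{proof}

\subsection{Algorithm Description: Radial-Algo}

Halve the list $u_1,\dots,u_n$ repeatedly: a sublist $u_a,\dots,u_b$ with $a<b$
has \emph{pivot} $w=\lfloor(a+b)/2\rfloor$ and splits into $u_a,\dots,u_w$ and
$u_{w+1},\dots,u_b$. The sublists with at least $k$ points, including the whole
list, are called \emph{blocks}. There are fewer than $n$ of them, and each is
stored as a pair of indices. At depth $h\ge0$ there are at most $2^h$ blocks.
They are disjoint, and each has at most $\lceil n/2^h\rceil$ points. Since
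$k\ge2$, blocks occur only for $h<\log_2 n$, where
$\lceil n/2^h\rceil\le 2n/2^h$.

The \emph{candidates} of a block $B$ with pivot $w$ are the points of
\[
C_B=\{\gamma_w(t_i): u_i\in B\},
\]
and the \emph{value} of $c\in C_B$ is $\rho_B(c)$. The routine
$\textsc{Mark}(B,\rho)$ leaves marked exactly those candidates of $B$ whose
value is less than $\rho$. Lemma~\ref{lem:mark} in Section~\ref{sec:mark} shows
that it takes $O(|B|\log n\log r)$ time. The steps of \textbf{Radial-Algo} are
these.

\begin{enumerate}
\item Set $\rho=\infty$.
\item For each block $B$, in uniformly random order:
  \begin{itemize}
  \item Compute $C_B$, sort it along $\gamma_w$, and call
  $\textsc{Mark}(B,\rho)$.
  \item Visit the candidates $c\in C_B$ in a fresh, uniformly random order. If
  $c$ is marked when it is visited, perform an \emph{update}: set $\hat c=c$ and
  $\rho=\rho_B(c)$, and call $\textsc{Mark}(B,\rho)$ again.
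  \end{itemize}
\item Return $D(\hat c,\rho_S(\hat c))$.
\end{enumerate}

The marks always refer to the current $\rho$. Hence $\rho$ is the least value
visited so far, and a candidate causes an update exactly when its value is
smaller than all earlier ones.

\begin{lemma}\label{lem:correct}
Radial-Algo always returns a $2$-SKEG disc.
\end{lemma}

\begin{proof}
Let $B$ be the smallest block that contains $D^*\cap S$, and let $w$ be its
pivot. A half of $B$ containing $D^*\cap S$ would be a smaller block, so there
are $u_i,u_j\in D^*$ with $i\le w<j$. By Lemma~\ref{lem:candidate}, some
candidate of $B$ lies in $D^*$, and by~\eqref{eq:two} its value is at most
$2\rho^*$. At the end, therefore, $\rho_S(\hat c)\le\rho\le2\rho^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:correct}, it remains to bound the time and space. For the
analysis, rank the candidates of each block by increasing value, and rank the
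blocks by increasing least value, breaking ties in a fixed way. Let $q_B$ be the
rank of $B$, and write $H_N=1+1/2+\dots+1/N$.

The candidate of rank $p$ in $B$ can cause an update only if $B$ is visited
first among the $q_B$ best blocks, and the candidate is visited first among the
$p$ best candidates of $B$. These events are independent, with probabilities
$1/q_B$ and $1/p$. The expected number of calls to \textsc{Mark} on $B$ is thus
at most $1+H_n/q_B$. The blocks at depth $h$ have distinct ranks, so their terms
$1/q_B$ add up to at most $H_{2^h}\le h+1$. Consequently, the expected total
size of the blocks passed to \textsc{Mark} is at most
\[
\sum_B |B|\Bigl(1+\frac{H_n}{q_B}\Bigr)
\le\sum_{0\le h<\log_2 n}\Bigl(n+\frac{2n}{2^h}(h+1)H_n\Bigr)
\le n\lceil\log_2 n\rceil+8nH_n=O(n\log n).
\]
The calls to \textsc{Mark} therefore take $O(n\log^2 n\log r)$ expected time.
They dominate the evaluations of $\rho_B(c)$ in the updates.

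Preprocessing, and computing, sorting and shuffling the $O(n\log n)$ candidates,
take $O(n\log n\log m+n\log^2 n+m)$ time. The first term is $O(n\log^2 n)$ if
$m\le n^2$, and is $O(\sqrt m\log^2 m)=O(m)$ otherwise. Only one set $C_B$ is
stored at a time, so the space is $O(n+m)$.
\end{proof}

\section{Marking}\label{sec:mark}

\begin{lemma}\label{lem:mark}
Given $C_B$ sorted along $\gamma_w$, $\textsc{Mark}(B,\rho)$ can be carried out
in $O(|B|\log n\log r)$ time and $O(|B|)$ space.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_N$ be the distinct candidates in order, so $N\le|B|$. Fix
$u\in B$ and let $g_p=d_g(u,c_p)$. By convexity, there is an index $p_0$ such
that $g_{p+1}<g_p$ for $p<p_0$ and $g_{p+1}\ge g_p$ for $p_0\le p<N$. Thus
$I_u=\{p: g_p<\rho\}$ is an interval, possibly empty. One binary search finds
$p_0$, and one more on each side of $p_0$ finds the ends of $I_u$. This uses
$O(\log n)$ distance queries.

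Start with an array of $N+1$ zeros. For each non-empty $I_u=\{a,\dots,b\}$, add
$1$ at position $a$ and subtract $1$ at position $b+1$. The $p$th prefix sum is
then the number of points of $B$ at distance less than $\rho$ from $c_p$. It is
at least $k$ exactly when $\rho_B(c_p)<\rho$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

Radial sorting reduces the geometry of the problem to
Lemmas~\ref{lem:separate} and~\ref{lem:candidate} and the convexity of distance.
The time bounds are those of~\cite{BDD}, and we do not settle their question of
whether $O(n\log r+m)$ time is possible. We end with a by-product that is not
needed for Theorem~\ref{thm:main}.

\begin{remark}
For $k\ge\max\{3,n/\log n\}$, part~(b) holds without randomness. Let
$q=\lfloor k/3\rfloor$, and consider the $O((n/k)^2)$ points $\gamma_w(t)$ for
which both $w$ and the rank of $t$ among $t_1,\dots,t_n$ are multiples of $q$.
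One of them lies in $D^*$. To see this, take three successive groups of $q$
points of $D^*\cap S$ in radial order. The indices of the middle group span some
multiple $w$ of $q$. Lemma~\ref{lem:candidate} applies to every pair taken from
the two outer groups, so one of these groups has $\gamma_w(t_i)\in D^*$ for all
of its points $u_i$. These $q$ values $t_i$ span one of the chosen values $t$,
and $\gamma_w(t)\in D^*$ by convexity. Evaluating $\rho_S$ at all of the chosen
points takes $O((n^3/k^2)\log r+n\log n+m)$ time, including preprocessing, which
is within the bound of~(b).
\end{remark}

\appendix

\section{A Note on Ties}\label{app:ties}

A disc $D(c,\rho)$ with $\rho=\rho_S(c)$ covers exactly $k$ points unless there
is a tie on its boundary. Such ties can also arise in~\cite{BDD}, where they are
not discussed. For completeness, we remove them under the assumptions made
there: every vertex of $P$ has distinct distances to the points of $S$, and a
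geodesic circle passes through at most three points of $S$.

Suppose the disc covers more than $k$ points, and let $T$ be the set of points
of $S$ at distance exactly $\rho$ from $c$. We must keep $j$ of them, where
$1\le j<|T|\le3$. A \emph{short move} slides the centre part of the way along a
shortest path, by less than half of the least non-zero difference between two of
its distances to $S$. It preserves every strict inequality among those
distances.

A short move towards $u\in T$ makes $u$ strictly closer than any other $v\in T$.
Otherwise $\Pi(c,u)$ and $\Pi(c,v)$ would share an initial piece, and would then
part at a vertex of $P$ equidistant from $u$ and $v$. If $j=1$, this move leaves
a smaller disc with exactly $k$ points.

If $j=2$, then $|T|=3$ and $c$ is not a vertex, so a shortest path through $c$
is straight there. Three directions cannot be pairwise opposite, so
$c\notin\Pi(u,v)$ for some $u,v\in T$. The midpoint of $\Pi(u,v)$ is then at
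distance less than $\rho$ from both $u$ and $v$. By convexity, a short move
towards it decreases $\rho_S$ by some $\delta>0$. At most two short moves towards
tied points, each of length less than $\delta/2$, remove any remaining tie and
keep the radius below $\rho$.

Each move takes $O(n\log r+n\log n+m)$ time and $O(n+m)$ space, which is within
both bounds of Theorem~\ref{thm:main}.

\end{document}
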